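\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[inline,shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Mnd}{\mathsf{Mnd}}
\newcommand{\LR}{\mathsf{LocRetro}}
\newcommand{\LB}{\mathsf{LB}}
\newcommand{\Ker}{\mathsf{Ker}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Pf}{\mathcal{P}_f^+}
\newcommand{\Dist}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\retro}{\rightsquigarrow}
\newcommand{\ite}[3]{\text{if }#1\text{ then }#2\text{ else }#3}
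\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}

\title{Stone Duality for Nondeterministic and Probabilistic Monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Stone duality of Garner, Renata and Wu recovers a monad from a
deterministic environment, and so assigns the empty space to nondeterminism
and to probability. We extend it to environments that branch. Let $R$ be the
identity monad, or the monad of finite distributions weighted in a semifield
that is not a field. We construct a contravariant idempotent adjunction between
\begin{enumerate*}[(i)]
\item ranked monads on $\Set$ equipped with a map from $R$; and
\item localic categories enriched in $R$-algebras, with retrofunctors.
\end{enumerate*}
The space of states of a monad is its terminal $R$-residual comodel. The fixed
points are the \emph{disintegrable} monads, in which each computation factors
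uniquely as a prediction of the law of its output, a draw from that law, and a
conditioned update. We then prove that the list is complete: no other finitary
commutative affine monad $R$ admits such a duality. If the map from $R$ is not
part of the data, exactly three effects remain: determinism, nondeterminism and
rational probability. Finally, we show that the analogous idempotent adjunction
for partial sections does not exist.
\end{abstract}

\section{Introduction}

A computational effect can be described from two sides. On the side of the
program, one lists the equations that computations satisfy, and obtains an
algebraic theory or a monad \cite{Moggi,PP}. On the side of the environment,
one gives a machine that answers the program's requests, and obtains a comodel
\cite{PS}. Garner, Renata and Wu \cite{GRW} showed how to derive the second
description from the first. They assign to each ranked monad a localic category
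of states and transitions, and to each localic category a monad of sections.
These assignments form an idempotent adjunction, whose fixed points are the
hyperaffine-unary monads and the ample localic categories. The classical Stone
duality is the case in which no computation changes the state.

Their environments are deterministic, and no deterministic machine can answer a
request that is symmetric in its two outcomes \cite{Uustalu}. So the dual of
finite nondeterminism is empty, as is the dual of probabilistic choice, and of
every monad that contains either. The usual remedy is to give the environment a
\emph{residual} effect $R$ of its own \cite{KRU}, so that a machine with states
$W$ answers an $A$-ary request by a map $W\to R(A\times W)$. Three questions
then arise. What replaces the category of transitions? Which monads are
recovered from it? And for which $R$ is there a duality at all? We answer all
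three for finitary, commutative, affine $R$.

The deterministic duality recovers those monads in which the output of a
computation can be predicted without running it. When the environment branches,
the output is no longer a function of the state, but its \emph{law} still is.
After an output has been drawn from that law, the state must be updated by the
transition \emph{conditioned} on that output. We call a monad
\emph{disintegrable} if each of its computations factors uniquely into these
three steps. On the geometric side, transitions can now be mixed, so they form
semilattices or convex sets. This leads to the category $\LR_R$ of
\emph{localic $R$-categories}. Write $\Mnd_R$ for the category of monads
equipped with a map from $R$, and $\Dist_K$ for the monad of finite
distributions weighted in a semifield $K$ that is not a field.

\begin{quote}
\textbf{Theorems \ref{thm:duality}, \ref{thm:adjunction} and
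\ref{thm:terminal}.} For $R=\Id$ or $\Dist_K$ there is an idempotent adjunction
\[ \LB_R:\Mnd_R\rightleftarrows\LR_R^\op:\Gamma, \]
which restricts to a duality between the disintegrable monads and all localic
$R$-categories. The space of states of $\LB_RT$ is the terminal $R$-residual
comodel of $T$.
\end{quote}

The case $R=\Id$ is the duality of \cite{GRW}. The Boolean semifield gives the
monad $\Pf$ of non-empty finite sets, $\mathbb R_{\geq0}$ gives probability, and
the tropical semifields give choice with costs. Our second main result is that
the weights are not an assumption of the theory. They can be reconstructed from
the mere existence of the duality.

\begin{quote}
\textbf{Theorems \ref{thm:classification} and \ref{thm:three}.} Let $R$ be a
non-degenerate finitary commutative affine monad. Then
$\Gamma\colon\LR_R^\op\to\Mnd_R$ is a reflective embedding iff $R$ is $\Id$ or
some $\Dist_K$. It is a reflective embedding into the category of all ranked
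monads iff $R$ is $\Id$, $\Pf$ or $\Dist_{\mathbb Q_{\geq0}}$.
\end{quote}

The authors of \cite{GRW} propose a further duality over the lifting monad,
whose right adjoint would take partial sections. Proposition \ref{prop:lifting}
shows that no such adjunction can be idempotent.

\medskip
\textbf{Related and Future Work.}
The deterministic theory rests on the work of Johnstone \cite{J90,J97} and
Garner \cite{Gcos,GI,GII}, and is related to non-commutative Stone duality
\cite{KL,CG}. From it we take the passage between hyperaffine operations and
locales, the use of retrofunctors, and the idea of characterising fixed points
by a unique factorisation. Residual runners are due to Katsumata, Rivas and
Uustalu \cite{KRU}, and Garner \cite{Gstr} computed terminal residual comodels
for stream processors. That a monad can be presented by maps out of a state
object, as our $\Gamma$ does, is the theme of \cite{MS}.

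The coproduct formula that we call conditioning is known for convex sets
\cite{JWW}. It underlies Jacobs' hypernormalisation \cite{Jacobs}, which Garner
\cite{Ghyp} extended to $\Pf$ and other monads. Conditionals for
semiring-valued kernels are studied in \cite{Fritz}. We have not found the
converse, that conditioning forces a semifield, in the literature. Its proof
borrows the idea of Luce's derivation of ratio scales from conditional choice
\cite{Luce}. A classification in a similar spirit, for countably additive
effectuses, is given in \cite{CWW}. Over discrete spaces our retrofunctors are
the enriched cofunctors of Clarke and Di Meglio \cite{CDM}, and our monads of
sections resemble the stochastic matrices of Bonchi and Cioffo \cite{BC}.

Several questions remain. Our classification concerns duals enriched in
$R$-algebras, and leaves open both other kinds of dual and non-affine $R$. We
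do not characterise the monads at which the unit is injective. Probabilities
are discrete data here, as they must be for the syntax of a monad on $\Set$; a
version for continuous kernels would presumably need enriched monads.

\section{Preliminaries, and Conditioning from a Monadic Perspective}

\subsection{Monads}

All monads are ranked monads on $\Set$. Their category $\Mnd$ has coproducts,
and has small limits, computed pointwise. We regard $t\in TA$ as an $A$-ary
operation on $T$-algebras, written $t(\lambda a.\,x_a)$ or $t(x)$. For
$m,n\in T1$, the term $mnx$ runs $m$ and then $n$. Operations $t$ and $s$
\emph{commute} if
$t(\lambda a.\,s(\lambda b.\,x_{ab}))=s(\lambda b.\,t(\lambda a.\,x_{ab}))$. An
operation $h$ is \emph{affine} if $h(\lambda a.\,x)=x$, and \emph{hyperaffine}
if moreover
\[ h(\lambda a.\,h(\lambda b.\,x_{ab}))=h(\lambda a.\,x_{aa}). \]
A monad is \emph{degenerate} if it satisfies $x=y$. There are two such monads:
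the terminal one, and its submonad with value $\emptyset$ at $\emptyset$, which
we call \emph{subterminal}. An \emph{$R$-monad} is a monad $T$ with a map
$R\to T$. We do not distinguish an operation of $R$ from its image in $T$.

\subsection{Spaces \& Hyperaffine Operations}

By a \emph{space} we mean a strongly zero-dimensional locale: the clopens form
a base, and every open cover is refined by a partition. Sets are the discrete
spaces, and Stone spaces are the compact ones. A continuous map $h$ from $X$ to
a set $A$ is a partition of $X$ into blocks $[h=a]$, some of which may be empty.
A sheaf on $X$ is a presheaf on the clopens that sends partitions to products.

The map $h$ acts on the global sections of any sheaf by \emph{gluing}:
$h(\lambda a.\,x_a)$ is the section that agrees with $x_a$ on $[h=a]$. This
makes $H_X=\Loc(X,-)$ a monad. In particular, each clopen $U$ gives a binary
operation $U(x,y)$.

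\begin{theorem}[\cite{J90,J97,GI}]\label{thm:hyper}
The assignment $X\mapsto H_X$ is a dual equivalence between non-empty spaces
and non-degenerate monads all of whose operations are hyperaffine. Let $N$ be a
non-empty $H_X$-algebra, and write $x\equiv_Uy$ for $U(x,y)=y$. Then
$\widetilde N(U)=N/{\equiv_U}$ is a sheaf with global sections $N$, on which
$H_X$ acts by gluing.
\end{theorem}

\subsection{Branching Monads \& Conditioning}

\begin{definition}
A \emph{branching monad} is a non-degenerate finitary monad $R$ whose
operations are all affine and all commute with one another.
\end{definition}

Thus $R1=1$ and $R\emptyset=\emptyset$. Each $r\in RA$ lies in $RS$ for a least
subset $S\subseteq A$, which is finite and non-empty. This is its
\emph{support} $\supp r$.

\begin{definition}
A branching monad $R$ has \emph{conditioning} if, for every family
$(M_i)_{i\in I}$ of $R$-algebras, the map
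\[ \bigsqcup_{r\in RI}\ \prod_{i\in\supp r}M_i\longrightarrow\coprod_{i\in I}M_i,
\qquad (r,x)\mapsto r(\lambda i.\,x_i) \]
is a bijection onto their coproduct. We call $r$ the \emph{law} of the element
$r(\lambda i.\,x_i)$, and the $x_i$ its \emph{conditionals}.
\end{definition}

A \emph{positive semifield} is a commutative semiring $K$ whose non-zero
elements form a multiplicative group $K^\times$ that is closed under addition.
These are exactly the semifields that are not fields. The branching monad
$\Dist_K$ sends $A$ to the set of finitely supported maps $A\to K$ with sum $1$.
For the Boolean semifield $\mathbb B$ it is $\Pf$.

\begin{proposition}\label{prop:examples}
The monads $\Id$ and $\Dist_K$ have conditioning.
\end{proposition}
\begin{proof}
For $\Id$ this is clear. For a $\Dist_K$-algebra $M$, form the cone
$\widehat M=\{0\}\sqcup(K^\times\times M)$. It is a $K$-semimodule under
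$c(k,x)=(ck,x)$ and $(k,x)+(l,y)=(k+l,\frac{k}{k+l}x+\frac{l}{k+l}y)$, and the
mass $(k,x)\mapsto k$ is linear. The elements of total mass $1$ in
$\bigoplus_i\widehat M_i$ form an algebra, which is generated by the $M_i$ and
is in bijection with the displayed disjoint union. Homomorphisms $M_i\to N$
extend to a mass-preserving linear map $\bigoplus_i\widehat M_i\to\widehat N$.
So this algebra is the coproduct.
\end{proof}

Conditioning, applied to free algebras, shows that the support of
$r(\lambda a.\,u_a)$ is the union of the supports of the $u_a$ with
$a\in\supp r$. We refer to this as \emph{positivity}.

\begin{lemma}\label{lem:coproduct}
Let $R$ have conditioning, and let $(\F_i)_{i\in I}$ be sheaves of $R$-algebras
on a space. The sections of $\coprod_i\F_i$ over $U$ correspond bijectively to
pairs $(\omega,x)$, where $\omega\colon U\to RI$ is continuous and
$x_i\in\F_i([i\in\supp\omega])$. The section of $(\omega,x)$ is
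$r(\lambda i.\,x_i)$ over $[\omega=r]$. In particular, coproducts commute with
equalizers, and a map $\alpha$ is invertible whenever $\alpha+1_{\F}$ is.
\end{lemma}
\begin{proof}
Since $R$ is finitary, the coproduct is the sheafification of the pointwise
one. Sheafification preserves disjoint unions and finite products, so the
result is the sheaf of sets $\bigsqcup_r\prod_{i\in\supp r}\F_i$. Its sections
are as stated. The last two claims can be read off this description.
\end{proof}

\subsection{Towards a Stone Duality with Branching}

One might hope to keep an ordinary category of transitions, and to let a
computation choose among them at random. This cannot work, because the fixed
points of an idempotent adjunction are closed under limits. Consider the monad
$\Dist_{\mathbb R_{\geq0}}(\mathbb Z/3\times-)$ of random walks on a cyclic group
$\{1,g,g^2\}$, and its submonad fixed by $g\mapsto g^2$. The unary operations
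of that submonad form the segment from $1$ to $s=\frac12g+\frac12g^2$, and
$s^2=\frac12\cdot1+\frac12s$. The two extreme transitions are not closed under
composition. We must therefore take convex sets of transitions as primitive.

\section{Localic $R$-Categories}

In this section $R$ is any branching monad. Composition is written in
diagrammatic order.

\subsection{Transitions \& Retrofunctors}

A branching transition has no single target. We therefore record, for clopens
$U$ and $V$, the transitions that are defined throughout $U$ and are certain to
land in $V$.

\begin{definition}
A \emph{localic $R$-category} $\C$ consists of a space $\C_0$ and a category
whose objects are the clopens of $\C_0$. Each hom-set is an $R$-algebra, and
composition is a homomorphism in each variable. There are given morphisms
$\iota\in\C(U,V)$ for $U\leq V$, depending functorially on the inclusion. We
require:
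\begin{enumerate}
\item[(S)] each $\C(-,V)$, with restriction along the $\iota$, is a sheaf;
\item[(C)] for each partition $(V_i)_{i\in I}$ of a clopen $V$, the maps
$\C(-,V_i)\to\C(-,V)$ form a coproduct of sheaves of $R$-algebras.
\end{enumerate}
A \emph{retrofunctor} $F\colon\C\retro\D$ consists of a continuous map
$F_0\colon\C_0\to\D_0$ and homomorphisms
$F\colon\D(U,V)\to\C(F_0^{-1}U,F_0^{-1}V)$ that preserve composition and the
morphisms $\iota$. The resulting category is $\LR_R$.
\end{definition}

Axiom (S) says that a transition can be assembled by cases on its source. When
$R$ has conditioning, axiom (C) says that it can be conditioned on its target.

\begin{example}\label{ex:discrete}
If $\C_0$ is discrete, the axioms say that
$\C(U,V)=\prod_{x\in U}\coprod_{y\in V}\C(\{x\},\{y\})$. So $\C$ is just a small
category enriched in $R$-algebras. A retrofunctor $\C\retro\D$ that is the
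identity on objects is an enriched functor $\D\to\C$ that is the identity on
objects.
\end{example}

\begin{example}\label{ex:ample}
An ample localic category in the sense of \cite{GRW} gives a localic
$\Id$-category. Here $\C(U,V)$ is the set of sections of the source map over $U$
whose targets lie in $V$.
\end{example}

\subsection{The Monad of Sections}

A \emph{$\C$-module} is a sheaf of $R$-algebras $\F$ on $\C_0$ with a unital
and associative action $f\cdot x\in\F(U)$, for $f\in\C(U,V)$ and $x\in\F(V)$.
The action must be a homomorphism in each variable, and $\iota$ must act by
restriction. Examples are the terminal sheaf $1$ and the sheaves $\C(-,V)$.

\begin{lemma}\label{lem:modules}
Colimits of $\C$-modules exist and are computed in sheaves of $R$-algebras.
\end{lemma}

The proof is in Appendix \ref{app:modules}. By the Yoneda lemma, $\C(-,\C_0)$
represents the global sections functor from modules to sets. That functor
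therefore has a left adjoint $A\mapsto A\cdot\C(-,\C_0)$.

\begin{definition}
The \emph{monad of sections} $\Gamma\C$ is the monad of this adjunction:
$\Gamma\C(A)$ is the set of global sections of $A\cdot\C(-,\C_0)$.
\end{definition}

Equivalently, the operations of $\Gamma\C$ are the natural operations on global
sections of modules. They include the operations of $R$, which make $\Gamma\C$
an $R$-monad, and the gluing operations. The copower $B\cdot1$ is the constant
sheaf on $RB$. Evaluating in it shows that distinct maps $\C_0\to B$ give
distinct gluing operations.

The monad $\Gamma\C$ is ranked, since sufficiently filtered colimits of sheaves
are computed pointwise. A retrofunctor $\C\retro\D$ turns each $\C$-module into
a $\D$-module with the same global sections, and so induces a map
$\Gamma\D\to\Gamma\C$. This defines $\Gamma\colon\LR_R^\op\to\Mnd_R$.

For discrete $\C_0$ we get $\Gamma\C(A)=\prod_x\coprod_{a,y}\C(\{x\},\{y\})$. If
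all the hom-algebras between points are singletons, this is the state monad
$R(A\times\C_0)^{\C_0}$. In particular, the one-point case gives $R$ itself.

Suppose that $R$ has conditioning. By Lemma \ref{lem:coproduct}, an element of
$\Gamma\C(A)$ is a pair $(\omega,f)$ with $\omega\colon\C_0\to RA$ and
$f_a\in\C([a\in\supp\omega],\C_0)$. It acts by
\begin{equation}\label{eq:action}
(\omega,f)(x)=r(\lambda a.\,f_a\cdot x_a)\quad\text{over }[\omega=r].
\end{equation}
A retrofunctor $F$ sends $(\omega,f)$ to $(\omega\circ F_0,Ff)$.

\section{The Stone Duality for Disintegrable Monads}

In this section and the next, $R$ has conditioning.

\subsection{Disintegrable Monads}

\begin{definition}
Let $T$ be an $R$-monad. For a hyperaffine $w\in T(RA)$ and $m\in(T1)^A$, put
\[ \langle w,m\rangle(x)=w(\lambda r.\,r(\lambda a.\,m_ax_a)). \]
The pair $(w,m)$ is \emph{normal} if, for every $a\in A$,
\begin{equation}\label{eq:normal}
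m_ax=w(\lambda r.\ \ite{a\in\supp r}{m_ax}{x}).
\end{equation}
A \emph{disintegration} of $t\in TA$ is a normal pair with
$t=\langle w,m\rangle$. We call $T$ \emph{disintegrable} if the operations of
$R$ commute with all operations of $T$, every operation of $T$ has exactly one
disintegration, and $T$ is not the subterminal monad.
\end{definition}

Here $w$ reads a law $r$ off the state without changing it, $r$ draws the
output $a$, and $m_a$ performs the update conditioned on $a$. Normality fixes
the value of $m_a$ where $a$ cannot occur. If the operations of $R$ commute
with $w$, then any pair can be made normal: replacing $m_a$ by the right side
of \eqref{eq:normal} does not change $\langle w,m\rangle$.

\begin{proposition}\label{prop:sections}
The hyperaffine operations of $\Gamma\C$ are exactly the gluing operations, and
$\Gamma\C$ is disintegrable.
\end{proposition}
\begin{proof}
Gluing operations are hyperaffine. Conversely, let $t=(\omega,f)$ be
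hyperaffine, and consider a non-empty block $U=[\omega=r]$. Since $t$ is affine,
$r(\lambda a.\,f_a)=\iota$ over $U$. Take laws with respect to the partition
$(U,\neg U)$. The law of $\iota$ is concentrated on $U$, so by positivity the
same holds for each $f_a$ with $a\in\supp r$. Thus these $f_a$ restrict to
morphisms $g_a\in\C(U,U)$, and over $U$ we have
\[ t(\lambda a.\,t(\lambda b.\,x_{ab}))
=r(\lambda a.\,r(\lambda b.\,g_ag_b\cdot x_{ab})). \]
Evaluate at the generators of the module $(A\times A)\cdot1$, which every
transition fixes. The result has support $\supp r\times\supp r$, while
$t(\lambda a.\,x_{aa})$ is supported on the diagonal. So $\supp r$ is a
singleton $\{a\}$, and then $f_a=\iota$ over $U$. Hence $t$ is a gluing
operation.

A normal pair $(w,m)$ therefore consists of a map $\omega\colon\C_0\to RA$ and
elements $m_a\in\C(\C_0,\C_0)$ that equal $\iota$ outside $[a\in\supp\omega]$.
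This is the same as a pair $(\omega,f)$, and $\langle w,m\rangle$ is the
operation \eqref{eq:action}. So disintegrations exist uniquely. Formula
\eqref{eq:action} is an $R$-homomorphism in $x$, which gives the commutation.
Finally, $\Gamma\C$ is terminal if $\C_0$ is empty, and non-degenerate
otherwise.
\end{proof}

The definition does not ask that different predictions commute with each other.
This follows from uniqueness, as we show in Appendix \ref{app:commute}.

\begin{lemma}\label{lem:commute}
The hyperaffine operations of a disintegrable monad form a submonad.
\end{lemma}

\subsection{The Duality}

\begin{theorem}\label{thm:duality}
The functor $\Gamma\colon\LR_R^\op\to\Mnd_R$ is fully faithful, and its
essential image consists of the disintegrable monads. Moreover, $\Gamma\C$ is
finitary iff $\C_0$ is a Stone space.
\end{theorem}
\begin{proof}
The terminal monad corresponds to the empty space, and the claims about it are
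immediate. So let $T$ be disintegrable and non-degenerate. By Lemma
\ref{lem:commute} and Theorem \ref{thm:hyper}, its hyperaffine operations form
the monad $H_X$ of a non-empty space $X$. Since $R$ commutes with $H_X$, each
non-empty $T$-algebra $N$ gives a sheaf of $R$-algebras $\widetilde N$. Put
$\M=\widetilde{T1}$.

\emph{Step 1: for $A\neq\emptyset$, the maps $m\mapsto mx_a$ exhibit
$\widetilde{TA}$ as $A\cdot\M$.} An $m_a$ satisfying \eqref{eq:normal} is the
same as a section of $\M$ over $[a\in\supp w]$. So by Lemma
\ref{lem:coproduct}, unique disintegration says that the comparison map is
bijective on global sections. Both sheaves have a global section, and every
sheaf satisfies $\F(X)=\F(U)\times\F(\neg U)$. Hence the comparison is bijective
over each $U$.

\emph{Step 2: the category.} Let $\C(U,V)\subseteq\M(U)$ consist of the classes
of those $m\in T1$ with
\begin{equation}\label{eq:lands}
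m\,V(x,y)\equiv_Umx.
\end{equation}
For such $m$, and in any $T$-algebra, $x\equiv_Vy$ implies
$my=m\,V(x,y)\equiv_Umx$. So $\C(U,V)$ acts by maps
$\widetilde N(V)\to\widetilde N(U)$. In particular, composition in $T1$ makes
$\C$ a category, with $\iota$ the class of the identity. Condition
\eqref{eq:lands} is stable under the operations of $R$ and is local in $U$,
which gives (S). Composition is a homomorphism in each variable because $R$
commutes with $T1$.

\emph{Step 3: axiom} (C). First let $p\in TI$ be a partition $(V_i)$ of $X$.
Define $\sigma\colon\M\to\widetilde{TI}$ by $m\mapsto m\,p(x)$. The codiagonal
$\nabla$ is a retraction of $\sigma$. The image of $\sigma$ consists of the
sections $t$ satisfying
\[ t(\lambda i.\,p(\lambda j.\,x_{ij}))=t(\lambda i.\,x_{ii}). \]
Indeed, $m\,p(x)$ satisfies this because $p$ is hyperaffine, and conversely the
substitution $x_{ij}=x_j$ turns the equation into $\sigma\nabla t=t$. By Step 1,
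the two sides are the maps $\coprod_i\sigma$ and $\coprod_i\upsilon_i$ from
$\coprod_i\M$ to $\coprod_i\widetilde{TI}$, where $\upsilon_i(m)=mx_i$. The
equalizer of $\sigma$ and $\upsilon_i$ is $\C(-,V_i)$, by \eqref{eq:lands} and
because $p(x)\equiv_{V_i}x_i$. Since coproducts commute with equalizers,
$\nabla$ restricts to an isomorphism $\coprod_i\C(-,V_i)\cong\M$.

Now let $(V_i)$ be a partition of a clopen $V$. Applying this twice shows that
the comparison $\coprod_i\C(-,V_i)\to\C(-,V)$ becomes invertible after adding
$\C(-,\neg V)$ to both sides. So it is invertible by Lemma \ref{lem:coproduct}.

\emph{Step 4: $\Gamma\C\cong T$.} By Step 2, each $\widetilde N$ is a
$\C$-module. Send the empty $T$-algebra to the initial module. We obtain a
functor from $T$-algebras to $\C$-modules over $\Set$, and so a map of
$R$-monads $\Gamma\C\to T$. By \eqref{eq:action} it sends $(\omega,f)$ to
$\langle w,m\rangle$ for the corresponding normal pair. It is therefore
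bijective. With Proposition \ref{prop:sections}, this identifies the essential
image.

\emph{Step 5: $\Gamma$ is fully faithful.} We first check that Step 2, applied
to $\Gamma\D$, returns $\D$. The space is $\D_0$ by Proposition
\ref{prop:sections}, and $\M=\D(-,\D_0)$ because every section extends to a
global one by gluing with $\iota$. The law of $m\,V(x,y)$ is the law of $m$ with
respect to $(V,\neg V)$. So \eqref{eq:lands} holds exactly when $m$ lies in the
summand $\D(U,V)$.

Now let $\varphi\colon\Gamma\D\to\Gamma\C$ be a map of $R$-monads. It preserves
hyperaffine operations, and so determines $F_0\colon\C_0\to\D_0$ by Theorem
\ref{thm:hyper}. It also preserves unary operations and the equations in
Step 2, and so induces a retrofunctor $F$. The maps $\Gamma F$ and $\varphi$
agree on $R$, on the hyperaffine operations and on the unary ones. These
generate $\Gamma\D$, so $\Gamma F=\varphi$. The same description shows that
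$\Gamma F$ determines $F$.

Finally, an operation $(\omega,f)$ is finitary if $\omega$ has only finitely
many non-empty blocks, and a gluing operation is finitary only in that case. So
$\Gamma\C$ is finitary iff every partition of $\C_0$ has finitely many
non-empty blocks, that is, iff $\C_0$ is compact.
\end{proof}

\begin{example}
Let $R=\Id$. If $t=\langle w,m\rangle$, then $t=w(\lambda a.\,nx_a)$ for
$nx=t(\lambda a.\,x)$, and $m_a$ agrees with $n$ on $[w=a]$. Conversely, such a
factorisation of $t$ yields a disintegration. So, apart from the subterminal
monad, the disintegrable monads are the hyperaffine-unary ones. Theorem
\ref{thm:duality} is then the duality of \cite{GRW}, read through Example
\ref{ex:ample}.
\end{example}

\section{The Stone Adjunction \& the Terminal Residual Comodel}

\subsection{The Behaviour Category}

Call an $R$-submonad of a disintegrable monad \emph{closed} if it contains the
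disintegration of each of its operations. Intersections of closed submonads are
closed. Maps of $R$-monads preserve disintegrations, so preimages of closed
submonads are closed, as are equalizers of maps between disintegrable monads.

\begin{theorem}\label{thm:adjunction}
The functor $\Gamma$ has a left adjoint $\LB_R\colon\Mnd_R\to\LR_R^\op$. If $R$
is $\Id$ or $\Pf$ and $T$ is finitary, then the space of states of $\LB_RT$ is
a Stone space.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:duality}, it suffices to reflect $T$ into the disintegrable
monads. For an infinite cardinal $\kappa$, call a monad \emph{small} if it is
generated by at most $2^\kappa$ operations of arity at most $\kappa$. Choose
$\kappa\geq|R\mathbb N|$ so that $T$ is small. Each operation of a small monad
is given by a well-founded tree with at most $\kappa$ nodes. So it involves at
most $\kappa$ variables, and there are at most $2^\kappa$ operations of arity
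$\kappa$. In particular, small monads form a set up to isomorphism.

Let $T\to S$ be a map to a non-degenerate disintegrable monad. Starting from
its image, adjoin the disintegrations of all operations whose arity is a subset
of $\kappa$, and iterate $\kappa^+$ times. Since $|RA|\leq\kappa$ for
$|A|\leq\kappa$, every stage is small, and so is the union. The union is closed,
because adding unused variables to an operation adds only unused variables and
identities to its disintegration. So the map factors through a small
non-degenerate disintegrable monad.

If there is no such map, the terminal monad is the reflection. Otherwise, form
the product of the codomains of a representative set of maps from $T$ to small
non-degenerate disintegrable monads. It is disintegrable, since the conditions
hold componentwise. Let $\widehat T$ be its least closed submonad containing the
image of $T$. Every map from $T$ to a disintegrable monad extends to
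$\widehat T$ by construction. The extension is unique because equalizers are
closed.

If $R$ is $\Id$ or $\Pf$, then $RA$ is finite for finite $A$. For finitary $T$,
the iteration can then be run for $\omega$ steps with finite arities, so
$\widehat T$ is finitary.
\end{proof}

The adjunction is idempotent because $\Gamma$ is fully faithful. We call
$\LB_RT$ the \emph{behaviour category} of $T$. The proof shows that
$\widehat T=\Gamma\LB_RT$ is generated from $T$ by prediction and conditioning
alone: if it is non-degenerate, no proper closed submonad contains the image
of $T$.

\subsection{The Terminal Residual Comodel}

To speak of residual comodels on spaces, we need branching maps between them.

\begin{definition}
A \emph{kernel} $k$ from $X$ to $Y$ assigns to each continuous $v\colon Y\to B$,
with $B$ a set, a continuous $k[v]\colon X\to RB$, naturally in $B$. Kernels
compose by $(kl)[v]=\mu\circ k[l[v]]$. A continuous map $q$ gives the kernel
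$q[v]=\eta\circ v\circ q$.
\end{definition}

Thus a kernel gives the law of every observation of the target. If $Y$ is
discrete, it is just a map $X\to RY$. If $R=\Pf$ and $X,Y$ are Stone spaces, it
is a continuous map from $X$ to the Vietoris space of non-empty closed subsets
of $Y$. This is because the Vietoris construction commutes with the limit
expressing $Y$ in terms of its finite quotients. The next lemma is proved in
Appendix \ref{app:kernels}.

\begin{lemma}\label{lem:kernels}\leavevmode
\begin{enumerate}[(i)]
\item The kernels between clopens of $X$ form a localic $R$-category $\Ker_X$.
The set $\Gamma\Ker_X(A)$ consists of the kernels from $X$ to $A\cdot X$. These
act by composition on the global sections $\Loc(X,RB)$ of the module $B\cdot1$.
\item For each $\C$ there is a retrofunctor $\Ker_{\C_0}\retro\C$ over the
identity of $\C_0$. The induced action of $\Gamma\C$ on $\Loc(\C_0,RB)$ is its
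action on the global sections of the $\C$-module $B\cdot1$.
\item For each $F\colon\C\retro\D$, precomposition with $F_0$ is a
$\Gamma\D$-homomorphism $\Loc(\D_0,RB)\to\Loc(\C_0,RB)$.
\end{enumerate}
\end{lemma}

\begin{definition}
A \emph{residual comodel} of an $R$-monad $T$ on a space $X$ is a map of
$R$-monads $T\to\Gamma\Ker_X$. A \emph{map} of residual comodels is a continuous
$q\colon Y\to X$ such that precomposition $q^*\colon\Loc(X,RB)\to\Loc(Y,RB)$ is a
$T$-homomorphism for every set $B$.
\end{definition}

On discrete spaces, these are the residual runners of \cite{KRU} in which the
operations of $R$ are interpreted as themselves. By the adjunction, residual
comodels on $Y$ correspond to retrofunctors $\Ker_Y\retro\LB_RT$. So the
behaviour category classifies them, and the unit $T\to\widehat T$ is injective
whenever they separate the operations of $T$. By Lemma \ref{lem:kernels}(ii),
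the space of states is itself a residual comodel.

\begin{theorem}\label{thm:terminal}
The space of states $X$ of $\LB_RT$ is the terminal residual comodel of $T$.
\end{theorem}
\begin{proof}
A residual comodel on $Y$ corresponds to a retrofunctor
$F\colon\Ker_Y\retro\LB_RT$, and $F_0$ is a map of comodels by Lemma
\ref{lem:kernels}(iii). Let $q\colon Y\to X$ be another such map. We may assume
that $X$ is non-empty. The monad $\widehat T$ acts on $\Loc(X,RB)$ and, through
$F$, on $\Loc(Y,RB)$. Let $E\subseteq\widehat T$ be the submonad of operations
preserved by $q^*$ for every $B$. It contains the image of $T$. We claim that it
is closed.

Let $t=(\omega,f)\in EA$ have disintegration $(w,m)$. Applied to the constant
maps $\eta(a)$, the operation $t$ returns $\omega$ on $X$ and $\omega\circ F_0$ on
$Y$. So $\omega\circ q=\omega\circ F_0$. As $w$ acts by gluing along $\omega$ on
$X$, and along $\omega\circ F_0$ on $Y$, it lies in $E$.

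Next, for $v\in\Loc(X,RB)$, let $v_a\in\Loc(X,R(A\times B))$ be $v$ tagged with
$a$. By \eqref{eq:action}, over $[a\in\supp\omega]$ the map $m_av$ is the
conditional of $t(\lambda a'.\,v_{a'})$ on $\{a\}\times B$, and elsewhere it is
$v$. The same formula holds on $Y$, with $\omega\circ F_0$ in place of $\omega$.
The formula commutes with $q^*$, so $m_a\in E$.

Hence $E=\widehat T$. For any $h\colon X\to A$, the gluing operation along $h$
now lies in $E$, and the argument above gives $h\circ q=h\circ F_0$. As the
clopens form a base, $q=F_0$.
\end{proof}

We now compute a behaviour category in full. Let $R=\Pf$, and let $T$ be
obtained from $R$ by freely adding a binary operation $\mathsf{flip}$. By
Theorems \ref{thm:adjunction} and \ref{thm:terminal}, the space of states $X$ is
the terminal Stone space with a continuous map to the non-empty Vietoris space
of $2\times X$. It is the canonical model of the modal logic of deadlock-free
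processes with two actions; compare \cite{KKV}. It replaces the Cantor space of
streams that arises deterministically. Its finite labelled paths form a
topological category, where the paths of length $n$ carry the subspace topology
from $X\times(2\times X)^n$.

\begin{proposition}\label{prop:paths}
For this $T$, the semilattice $\LB_RT(U,V)$ consists of the compact open sets
of paths whose starting points are exactly the points of $U$ and whose end
points lie in $V$. Choice is union, and composition is concatenation.
\end{proposition}

The proof is in Appendix \ref{app:paths}. So a completed program may look ahead
at the tree of possible inputs, and may restrict the environment to those
answers that lead to a chosen clopen set of states.

\section{The Effects that Admit a Stone Duality}

\subsection{Semifields}

We now let $R$ be an arbitrary branching monad. Say that $R$ \emph{admits a
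Stone duality} if $\Gamma\colon\LR_R^\op\to\Mnd_R$ is fully faithful and has a
left adjoint.

\begin{theorem}\label{thm:classification}
For a branching monad $R$, the following are equivalent:
\begin{enumerate}[(i)]
\item $R$ admits a Stone duality;
\item the functor $(M,N)\mapsto M+N$ on pairs of $R$-algebras preserves
connected limits;
\item $R\cong\Id$, or $R\cong\Dist_K$ for a positive semifield $K$;
\item $R$ has conditioning.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{prop:examples} gives (iii)$\Rightarrow$(iv), and Theorems
\ref{thm:duality} and \ref{thm:adjunction} give (iv)$\Rightarrow$(i). The
construction of $K$, which proves (ii)$\Rightarrow$(iii), occupies Appendix
\ref{app:semifield}. It remains to prove (i)$\Rightarrow$(ii).

Let $\C_{M,N}$ be the enriched category with objects $0,1,2$, with hom-algebras
$M$ from $0$ to $1$ and $N$ from $0$ to $2$, and with no other morphisms except
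identities. Let $(M,N)$ be the limit of a connected diagram $(M_j,N_j)$, and
write $\C$ and $\C_j$ for the corresponding categories. The image of $\Gamma$ is
reflective, so $\lim_j\Gamma\C_j=\Gamma\D$ for some $\D$. The maps
$\Gamma\C\to\Gamma\D\to\Gamma\C_j$ come from retrofunctors
$\C_j\retro\D\retro\C$ whose composite is the identity on objects.

By connectedness, the first of these has the same underlying map
$p\colon3\to\D_0$ for every $j$. A clopen $U$ of $\D_0$ is determined by its
gluing operation, and the limit projections are jointly injective. So $U$ is
determined by $p^{-1}U$. As $p$ has a retraction, $p^{-1}$ is a bijection on
clopens, and $p$ is an isomorphism.

Our retrofunctors are therefore enriched functors $\C\to\D\to\C_j$. Since $\C$
is the limit of the $\C_j$, they induce a retraction $\D\to\C$. The composite
$\Gamma\D\to\Gamma\C\to\Gamma\D$ commutes with the projections, so it is also the
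identity. Hence $\Gamma\C=\lim_j\Gamma\C_j$.

Now $\Gamma\C_{M,N}(2)=\bigl(2\cdot(1+M+N)\bigr)\times R2\times R2$. The functors
$1+M+N$ and $1+1+M+N$ are natural retracts of this one, so they preserve
connected limits. Finally, any $R$-algebra $L$ is the equalizer of the two
evident maps $1+L\rightrightarrows1+1+L$. The equalizer is split if $L$ has an
element, and is empty otherwise because $R$ is non-degenerate. Taking $L=M+N$
gives (ii).
\end{proof}

\subsection{Determinism, Nondeterminism \& Rational Probability}

The adjunction of \cite{GRW} starts from a bare monad. Say that $R$ admits an
\emph{absolute} Stone duality if the composite $\LR_R^\op\to\Mnd_R\to\Mnd$ is
fully faithful and has a left adjoint. We use the following variant of the
Eckmann--Hilton argument.

\begin{lemma}\label{lem:symmetric}
Two symmetric affine operations $e,e'$ of the same finite non-zero arity that
commute with each other are equal.
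\end{lemma}
\begin{proof}
Index the variables by $\mathbb Z/n$. Then
$e'(x)=e(\lambda a.\,e'(\lambda b.\,x_{a+b}))
=e'(\lambda b.\,e(\lambda a.\,x_{a+b}))=e(x)$.
\end{proof}

\begin{theorem}\label{thm:three}
A branching monad admits an absolute Stone duality iff it is isomorphic to
$\Id$, $\Pf$ or $\Dist_{\mathbb Q_{\geq0}}$.
\end{theorem}
\begin{proof}
Each of these monads $R$ is generated by symmetric operations. The structure
map $R\to\Gamma\C$ commutes with all of $\Gamma\C$. So by Lemma
\ref{lem:symmetric} it is the only monad map $R\to\Gamma\C$. Every monad map
$\Gamma\D\to\Gamma\C$ is therefore a map of $R$-monads, and $\Gamma$ is fully
faithful into $\Mnd$. Its left adjoint is $T\mapsto\LB_R(T+R)$.

Conversely, let $R$ admit an absolute Stone duality. The proof of
(i)$\Rightarrow$(ii) above applies unchanged, so we may assume $R=\Dist_K$. Let
$\varepsilon\colon K\otimes_{\mathbb N}K\to K$ be multiplication. As $K$ is a
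positive semifield, $\varepsilon z=0$ only for $z=0$. Let $\C$ have one object,
with hom-algebra $\varepsilon^{-1}(1)$, on which $K$ acts through the left
factor. Sending $(\omega,f)$ to the family $((\omega_a\otimes1)f_a)_a$ identifies
$\Gamma\C(A)$ with the finitely supported families $(z_a)$ in $K\otimes K$ such
that $\sum_a\varepsilon z_a=1$. Substitution is matrix multiplication.

Both $r\mapsto(r_a\otimes1)_a$ and $r\mapsto(1\otimes r_a)_a$ are monad maps
$R\to\Gamma\C$. There is only one retrofunctor from $\C$ to the one-point
category whose monad is $R$, so these maps agree. Taking
$r=(\frac{k}{1+k},\frac1{1+k})$ gives $k\otimes1=1\otimes k$ for all $k\in K$.
Thus any two homomorphisms from $K$ to a commutative semiring agree. Appendix
\ref{app:prime} shows that $K$ is then $\mathbb B$ or $\mathbb Q_{\geq0}$.
\end{proof}

Real probabilities are thus covered by Theorem \ref{thm:duality}, but the map
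from $\Dist_{\mathbb R_{\geq0}}$ has to be kept as part of the data.

\subsection{Partial Sections}

For a category $\C$ internal to locales, let $\Gamma_\bot\C(A)$ be the set of
sections of $A\cdot\C_1\to\C_0$ defined over some open of $\C_0$. This is the
\emph{monad of partial sections}.

\begin{proposition}\label{prop:lifting}
Consider a class of monads of partial sections that includes those of all
finite categories. It is not the class of fixed points of an idempotent
adjunction on $\Mnd$, nor of one on the monads under the lifting monad.
\end{proposition}
\begin{proof}
We show that the class is not closed under equalizers. In a monad of partial
sections, every binary $t$ has a \emph{guard}, meaning a binary $d$ with
\[ t(z_1,z_2)=d(t(z_1,z_1),t(z_2,z_2)). \]
Indeed, let $d$ have the same domain and outputs as $t$, but make only identity
transitions.

Let $\C$ have objects $x_1,x_2,y$ and two non-identity arrows
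$f_i\colon x_i\to y$. Define $\varphi_i$ from $\Gamma_\bot\C$ to the lifting monad
by $\varphi_i(s)=a$ if $s(x_i)=(a,1_{x_i})$, and $\varphi_i(s)=\bot$ otherwise.
These are monad maps preserving $\bot$, since only identities compose to give
identities. Let $t(x_i)=(i,f_i)$, with $t$ undefined at $y$. Then
$\varphi_1t=\bot=\varphi_2t$. A guard $d$ of $t$ cannot move to $y$, where $t$ is
undefined, so $d(x_i)=(i,1_{x_i})$ and $\varphi_1d\neq\varphi_2d$. Thus the
equalizer contains $t$ but no guard for it.
\end{proof}

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma \ref{lem:modules}}\label{app:modules}

For a sheaf of $R$-algebras $\F$, put $G\F(V)=\Hom(\C(-,V),\F)$. This is an
$R$-algebra pointwise because $R$ is commutative, and it is a sheaf in $V$ by
(C). The functor $G$ is a comonad. Its counit evaluates $\phi\in G\F(V)$ at
$1_V$, and its comultiplication sends $\phi$ to the map
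$f\mapsto\phi\circ\C(-,f)$.

A map $\F\to G\F$ is an action $f\cdot x$ that is a homomorphism in each
variable and is compatible with restriction in both. The two coalgebra laws say
that it is unital and associative, and then $\iota$ acts by restriction. So
modules are exactly $G$-coalgebras, and their forgetful functor creates
colimits. \qed

\subsection{Proof of Lemma \ref{lem:commute}}\label{app:commute}

We may assume that $T$ is non-degenerate. Let $t\in TA$ have disintegration
$(w,m)$, and call $w$ the \emph{prediction} of $t$.

\emph{Predictions are natural.} Let $\chi\colon A\to B$. For $r\in RA$ and
$b\in\supp R\chi(r)$, let $r_b$ be the conditional of $r$ on $\chi^{-1}b$. Put
\[ n_bx=w\bigl(\lambda r.\ \ite{b\in\supp R\chi(r)}{r_b(\lambda a.\,m_ax)}{x}\bigr). \]
The operation $w'=T(R\chi)(w)$ is hyperaffine. Since $w$ is hyperaffine and
commutes with $R$,
\[ \langle w',n\rangle(x)
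=w\bigl(\lambda r.\,R\chi(r)(\lambda b.\,r_b(\lambda a.\,m_ax_b))\bigr)
=t(\lambda a.\,x_{\chi a}). \]
After making $(w',n)$ normal, uniqueness shows that $w'$ is the prediction of
$T\chi(t)$.

\emph{Unused variables stay unused when separated.} Let $S\subseteq A$, and let
$t'(x,y)=t(\lambda a.\ \ite{a\in S}{x}{y})$. Suppose that $t'$ does not depend
on $y$. We claim that $t$ does not depend on the variables outside $S$. The
prediction of $t'$ is the projection onto the law concentrated at $x$. So by
naturality the operation
\[ b(x,y)=w(\lambda r.\ \ite{\supp r\subseteq S}{x}{y}) \]
satisfies $b(x,y)=x$. If families $z$ and $z'$ indexed by $RA$ agree at every
$r$ supported in $S$, then hyperaffineness gives $w(z')=b(w(z'),w(z))=w(z)$. The
claim follows, since $t=\langle w,m\rangle$.

\emph{Hyperaffine operations commute.} Let $h$ and $k$ be hyperaffine, and put
\[ t=h(\lambda a.\,k(\lambda b.\,h(\lambda a'.\,x_{aba'}))). \]
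For $S=\{(a,b,a'):a=a'\}$ we get $t'(x,y)=x$. So $t$ does not depend on the
variables with $a\neq a'$, and $t=h(\lambda a.\,k(\lambda b.\,x_{aba}))$.
Substituting $x_{aba'}=y_{a'b}$ in both expressions for $t$ shows that $h$ and
$k$ commute.

Finally, let $u=h(\lambda a.\,k_a(x))$ with $h$ and all $k_a$ hyperaffine. It is
affine, and
\[ u(\lambda b.\,u(\lambda c.\,x_{bc}))
=h(\lambda a.\,h(\lambda a'.\,k_a(\lambda b.\,k_{a'}(\lambda c.\,x_{bc}))))
=u(\lambda b.\,x_{bb}). \]
Projections are also hyperaffine, so we have a submonad. \qed

\subsection{Proof of Lemma \ref{lem:kernels}}\label{app:kernels}

(i) A kernel is determined by its values on partitions of its target, so the
kernels from $U$ to $Y$ form a set $\Ker(U,Y)$. It is an $R$-algebra pointwise,
and a sheaf in $U$. The monad laws make composition associative and unital.

For $v\colon Y\to RB$ write $k\cdot v=\mu\circ k[v]$, so that
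$(kl)[v]=k\cdot l[v]$. This is a homomorphism in $k$. To see that it is one in
$v$, take $r\in RI$ with $I$ finite, and $v=(v_i)\colon Y\to(RB)^I$. For any
$g\colon(RB)^I\to RB$, naturality gives $k\cdot(g\circ v)=g^\sharp\circ k[v]$,
where $g^\sharp$ is the homomorphic extension of $g$. Commutativity of $R$ gives
$r(\lambda i.\,\pi_i)^\sharp=r(\lambda i.\,\pi_i^\sharp)$. Hence
$k\cdot r(\lambda i.\,v_i)=r(\lambda i.\,k\cdot v_i)$.

Next let $Y=\bigsqcup_{i\in I}Y_i$, with index map $p\colon Y\to I$, and let
$k\in\Ker(U,Y)$. Put $\omega=k[p]$. For $v\colon Y_i\to B$, extend $v$ by $p$ to a
map $\bar v\colon Y\to B+(I\setminus\{i\})$. Over $[i\in\supp\omega]$, let $k_i[v]$
be the conditional of $k[\bar v]$ on $B$. This defines a kernel $k_i$.

For $v=(v_i)\colon Y\to B$, naturality shows that $k[(p,v)]\colon U\to R(I\times B)$
has law $\omega$ and conditionals $k_i[v_i]$. Projecting to $B$, we find that
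$k[v]=r(\lambda i.\,k_i[v_i])$ over $[\omega=r]$. Conversely, a kernel given by
this formula returns the same $\omega$ and $k_i$. By Lemma \ref{lem:coproduct},
$\Ker(-,Y)=\coprod_i\Ker(-,Y_i)$.

This proves (C). Each $\Ker(-,Y)$ is a $\Ker_X$-module under composition, and the
coproduct injections are module maps. So $A\cdot\Ker(-,X)=\Ker(-,A\cdot X)$ and
$B\cdot1=\Ker(-,B)$ as modules, which gives the remaining claims.

(ii) Each homomorphism $RB\to RB'$ induces a map of $\C$-modules
$B\cdot1\to B'\cdot1$, since on each summand it is an $R$-combination of
coproduct injections. So $f\in\C(U,V)$ defines a kernel
$|f|[v]=f\cdot(\eta\circ v)$. Taking the homomorphism to be $\mu$ gives
$f\cdot v=\mu\circ|f|[v]$ for $v\colon V\to RB$. It follows that $|fg|=|f|\,|g|$,
and that the two actions agree. Clearly $|{-}|$ preserves $\iota$ and the
operations of $R$.

(iii) Through $F$, the $\C$-module $B\cdot1$ becomes the $\D$-module
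$U\mapsto\Loc(F_0^{-1}U,RB)$, in which every transition fixes the constant
sections $\eta(b)$. These sections induce a module map out of the $\D$-module
$B\cdot1$. That map is precomposition with $F_0$. \qed

\subsection{Proof of Proposition \ref{prop:paths}}\label{app:paths}

A word $\pi=U_0a_1U_1\cdots a_nU_n$ of clopens and labels describes a compact
open set of paths $[\pi]$, its \emph{box}. Every compact open set of paths is a
finite union of boxes. The starting points of a box form a clopen, by induction
on $n$, because the states with an $a$-successor in a given clopen form a
clopen. The concatenation of two boxes is a box. So the sets in the statement
form a localic $R$-category $\mathsf P$ on $X$. Axioms (S) and (C) hold by
sorting paths according to their starting and end points.

Write $\C=\LB_RT$. Interpret $\mathsf{flip}$ in $\Gamma\mathsf P$ as the operation
with conditionals $[XaX]$. This induces the given comodel structure on $X$. So
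the corresponding retrofunctor $F\colon\mathsf P\retro\C$ lies over the identity,
by Lemma \ref{lem:kernels}(iii) and Theorem \ref{thm:terminal}. We show that $F$
is bijective on hom-sets.

Let $S=\bigsqcup_U\C(U,X)$ be the set of partial transitions, with domain
$\mathrm df=U$ for $f\in\C(U,X)$. Let $f+g$ be their join where both are defined,
and whichever is defined elsewhere. Let $fg$ be the conditional of $f$ on
landing in $\mathrm dg$, composed with $g$. By Lemma \ref{lem:coproduct}, each
finite partition of $X$ decomposes $S$ as a direct sum, according to where
transitions land. Decomposing each factor along the domains of the later
factors reduces the semiring laws to the axioms of $\C$. So $S$ is an idempotent
semiring, containing the clopens as the elements $\iota$.

An element of $\Gamma\C(A)$ is a finitely supported family in $S$ whose domains
cover $X$, and substitution is matrix multiplication. Let $e_0,e_1\in S$ be the
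conditionals of $\mathsf{flip}$, and put
$\langle\pi\rangle=U_0e_{a_1}U_1\cdots e_{a_n}U_n$. The finite sums of such
elements form a subsemiring $S'$. The operations whose conditionals lie in $S'$
form a closed submonad containing the image of $T$. Hence $S'=S$.

The map $F$ preserves sums, products and domains, and
$F\langle\pi\rangle=[\pi]$. So it is surjective. Suppose that two sums have the
same image. Expand both along a finite partition that generates all the clopens
occurring in them. Distinct words in the blocks have disjoint boxes, and a word
with an empty box has empty domain and so is zero in $S$. The two sums therefore
have the same non-zero terms, and are equal. \qed

\subsection{Proof of Theorem \ref{thm:classification}, (ii)$\Rightarrow$(iii)}
\label{app:semifield}

\emph{Step 1: binary conditioning.} For $r\in R2=1+1$, let $\Phi_r(M,N)$ be the
fibre of $M+N\to1+1$ over $r$. By (ii), the functor $\Phi_r$ preserves connected
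limits. It also preserves the terminal object and filtered colimits. So it is
representable:
\[ \Phi_r(M,N)=\Hom(P,M)\times\Hom(Q,N). \]
If $r$ is the first projection, then $\Phi_r(M,\emptyset)=M$. So $Q$ is empty and
$\Phi_r(M,N)=M$. The second projection is symmetric.

Let $r$ be neither projection. Then $\Phi_r(\emptyset,1)$ is empty, so $P$ has an
element. Evaluation at it gives a natural map $\phi\colon\Phi_r(M,1)\to M$. There
is also a natural map $j\colon M\to\Phi_r(M,1)$, given by $x\mapsto r(x,y)$, where
$y$ is the element of $1$. We have $\phi j=1$ because $R1=1$.

We claim that $j\phi=1$ when $M=RA$. Let $s(x;y)\in\Phi_r(RA,1)$, and let
$u=\phi(s)$. First,
\begin{equation}\label{eq:swap}
s(\lambda a.\,r(x_a,z);\,y)=r(s(x;z),\,y).
\end{equation}
Indeed, (ii) gives $R(A+B)=R(A+1)\times_{R2}R(1+B)$, and we take $B=\{z,y\}$. If
all $x_a$ are identified, both sides become $r(r(x,z),y)$. If $z=y$, they agree
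because $s$ commutes with $r$ and both are affine.

Now apply $\phi$ to \eqref{eq:swap}, with $M=R(A+\{z\})$. By naturality the left
side gives $u(\lambda a.\,r(x_a,z))=r(u(x),z)$. The right side gives $s(x;z)$. So
$s=j(u)$, as claimed. The same holds in the other variable, and
$\Phi_r(M,N)=\Phi_r(M,1)\times\Phi_r(1,N)$. We conclude:
\begin{quote}
$(*)$ An element $s\in R(A+B)$ whose image $r\in R2$ is a projection lies in $RA$
or in $RB$ accordingly. Otherwise $s=r(u,v)$ for unique $u\in RA$ and $v\in RB$.
\end{quote}

\emph{Step 2: conditionals.} By the first part of $(*)$, we have
$\supp R\chi(s)=\chi(\supp s)$ for any function $\chi$. By uniqueness in the
second part, $\supp r(u,v)=\supp u\cup\supp v$. By induction, substituting
operations with disjoint supports into all the supporting variables of $s$ gives
an operation supported on their union.

For a subset $S$ meeting $\supp s$, define $s|S\in RS$ to be $s$ if $s\in RS$, and
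otherwise to be the $u$ of $(*)$ for $S$ and its complement. Write
$s\otimes t=s(\lambda a.\,t(\lambda b.\,x_{ab}))$. We have the following rules.
\begin{enumerate}[(a)]
\item If $q(x,y_1,\dots,y_n)$ has $x$ in its support, $u\in RS$, and the $y_i$
lie outside $S$, then $q(u,y_1,\dots,y_n)|S=u$.
\item $(s|S)|S'=s|S'$ for $S'\subseteq S$.
\item $R\chi(s)|S=R\chi(s|\chi^{-1}S)$.
\item $(s\otimes t)|(S\times S')=(s|S)\otimes(t|S')$.
\end{enumerate}
For (a), apply $(*)$ to $q$. For (b), write $s=r(r'(u',v'),v)$ and apply (a) to
$q=r(r'(x,v'),v)$. Rule (c) is immediate. For (d), the case where $S'$ is
everything follows from $r(u,v)\otimes t=r(u\otimes t,v\otimes t)$. The case
where $S$ is everything follows by commutativity, and (b) combines the two.

\emph{Step 3: a group.} For finite non-empty $A$, let $G(A)\subseteq RA$ consist
of the elements with support $A$. If $G(2)$ is empty, every support is a
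singleton and $R=\Id$. Otherwise every $G(A)$ is non-empty. Define
$s\odot t\in G(A)$ by conditioning $s\otimes t$ on the diagonal. This product is
commutative because $R$ is, and it is associative by (b) and (d). The same rules
show that conditioning on a subset preserves it.

For any $s\in G(A)$, the product $e_A$ of all the permutations of $s$ is
symmetric. By Lemma \ref{lem:symmetric} it does not depend on $s$. Index $A$ by
$\mathbb Z/n$. Then $t\otimes e_A$ is invariant under $(a,b)\mapsto(a,b-a)$, which
takes the diagonal to $A\times\{0\}$. So $t\odot e_A=t$ by (c) and (d). The
product of the permutations of $s$ other than the identity is inverse to $s$.
Thus $G(A)$ is an abelian group.

\emph{Step 4: odds.} Put $K^\times=G(2)$, written multiplicatively. Swapping the
two variables is inversion. For $a\neq b$, let $s[a:b]\in K^\times$ be
$s|\{a,b\}$ with $a$ listed first. This is a homomorphism in $s$.

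Fix $o\in A$. If $s[a:o]=1$, then $s$ is invariant under the transposition of $a$
and $o$, by $(*)$. If this holds for all $a\neq o$, then $s$ is symmetric, and so
$s=e_A$. Hence any $s\in G(A)$ is determined by its odds $s[a:o]$.

For $k\in K^\times$, let $\delta_a(k)\in G(A)$ be $e_A\otimes k$ conditioned on the
graph of the map $A\to2$ that sends $a$ to the first element and all others to
the second. By (b) and (d), for distinct $a,b,c$ we have $\delta_a(k)[a:b]=k$ and
$\delta_a(k)[b:c]=1$. So for a family $k\in(K^\times)^A$, the product
$\langle k\rangle=\bigodot_a\delta_a(k_a)$ has odds $\langle k\rangle[a:b]=k_a/k_b$.
It follows that every element of $G(A)$ is $\langle k\rangle$ for some $k$, unique
up to a common factor. Conditioning on a subset restricts the family $k$.

\emph{Step 5: addition.} Define $k+l\in K^\times$ to be the binary operation
obtained from $\langle k,l,1\rangle$ by identifying its first two variables. We
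claim that identifying two variables of any $\langle k\rangle$ adds their weights
and leaves the other weights unchanged. To see this, adjoin a variable $o$ of
weight $1$ and then make the identification. By (c), the odds of the merged
variable against $o$ are the sum, and the other odds against $o$ are unchanged.
Conditioning on the complement of $o$ proves the claim.

Addition is commutative by symmetry. It is associative, by identifying three
variables of $\langle k,l,m,1\rangle$ in two ways. It is distributive, by
identifying two variables of $\langle ck,cl,c\rangle=\langle k,l,1\rangle$. So
$K=K^\times\sqcup\{0\}$ is a positive semifield. Scaling weights to have sum $1$
gives bijections $RA\cong\Dist_KA$, which are natural by the claim and preserve
units.

Finally, let $s\in G(A)$ and $u_a\in G(B_a)$, with the $B_a$ disjoint. The
operation $s(\lambda a.\,u_a)$ has image $s$ in $RA$, and by (a) its conditional on
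$B_a$ is $u_a$. So its weight at $b\in B_a$ is $s(a)\,u_a(b)$. Every substitution
is obtained from one of this kind by identifying variables. Hence
$R\cong\Dist_K$ as monads. \qed

\subsection{End of the proof of Theorem \ref{thm:three}}\label{app:prime}

Let $K$ be a positive semifield such that any two homomorphisms from $K$ to a
commutative semiring agree.

Write $a\preceq b$ if $a+d=nb$ for some $d\in K$ and some integer $n\geq1$. The
equivalence relation of this preorder is a congruence, and the quotient is a
semifield with $1+1=1$. In the quotient we have $(a+b)(a^2+b^2)=(a+b)^3$, so
squaring is an endomorphism. It must fix every element. Hence $a\preceq b$ for
all non-zero $a$ and $b$.

Next, addition on $K^\times$ is cancellative. Suppose $a+c=b+c$, with $a,b,c$
non-zero. By induction $na+c=nb+c$, so $a+c/n=b+c/n$ for all $n\geq1$. For large
$n$, the element $c/n$ is a summand of both $a$ and $b$. Hence $a+a=a+b=b+b$, and
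$a=b$.

So $K^\times$ embeds in the ring of differences $L$ of $K$, which is a
$\mathbb Q$-algebra spanned by the image of $K$. The two maps
$K\to L\otimes_{\mathbb Q}L$ agree, so $L$ has dimension at most $1$. If $L=0$,
then $K^\times$ is trivial and $K=\mathbb B$. If $L=\mathbb Q$, then $K^\times$ is a
subgroup of $\mathbb Q^\times$ that is closed under addition. It therefore
contains all positive rationals and no negative ones, and
$K=\mathbb Q_{\geq0}$. \qed

\end{document}
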